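\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rk}{rank}

\title{Finite rank and minimal Cantor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines which measure-preserving systems occur in Cantor minimal systems of finite topological rank. Given non-atomic ergodic systems of finite ranks $r_1,\dots,r_m$, we build a minimal subshift of topological rank at most $r_1+\dots+r_m+2$ whose ergodic measures give exactly these systems. For $m=1$ this is a Jewett--Krieger theorem which keeps the rank finite. The measures are extensions from subdiagrams of a Bratteli diagram in which two further vertices serve as spacers. We show that the bound is optimal for every choice of $r_1,\dots,r_m$. We also construct a strictly ergodic subshift of topological rank two which is strongly mixing.
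\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We compare the two notions of rank that are used in zero entropy dynamics. A measure-preserving system has rank at most $r$ if it can be approximated by $r$ Rokhlin towers; see \cite{Fer} for a survey. The topological rank of a Cantor minimal system, introduced in \cite{DM}, is the least number of vertices per level in a Bratteli--Vershik representation \cite{HPS}. It is finite for odometers and for minimal subshifts of non-superlinear complexity \cite{DDMP}. It bounds the rank of every ergodic measure, see \cite{BKMS,DGH}.

The converse is a realization problem: does every ergodic system of finite rank have a minimal model of finite topological rank? The Jewett--Krieger theorem \cite{Jew,Kri} provides a strictly ergodic model. Its refinements in \cite{Orm,KO} prescribe the orbit equivalence class or several measures at once, but do not bound the number of towers. Rank one systems have Bratteli--Vershik presentations with a vertex reserved for spacers \cite{AFP}, but these are in general not minimal.

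Mixing is a test case. There are mixing systems of rank one \cite{Orn,Ada}, whereas the results on finite topological rank point the other way. Mixing is impossible for substitutions \cite{DK}, for diagrams of exact finite rank, and for consecutively ordered diagrams of finite rank \cite{BKMS}. Partial rigidity, which excludes mixing, holds for exact finite rank \cite{Dan}, for non-superlinear complexity \cite{Cre}, and for large classes of $\mathcal S$-adic subshifts \cite{DMR}. These results leave open whether a minimal system of finite topological rank can be mixing. We answer both questions affirmatively, with optimal ranks.

A related setting appears in the work of Bruin, Karpel, Oprocha and Radinger \cite{BKOR} on measures extended from an odometer subdiagram. For such a measure one tower carries almost all the mass, and recurrence is decided by the way the remaining edges interrupt the vertical ones. They deduce rigidity when the interruptions are rare, or when the vertical edges are consecutive and unbounded in number. In our diagrams, two towers of negligible mass can be inserted so as to imitate any pattern of spacers. One such tower is not always enough, because it leaves a congruence in the return times. The filling of gaps by two coprime heights goes back to Alpern \cite{Alp}, and successive recoding is the usual scheme for theorems of Jewett--Krieger type.

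Section~\ref{s:pre} collects what we need on rank and Bratteli diagrams. The models are built in Section~\ref{s:mod}. In Section~\ref{s:opt} we prove that two extra vertices are necessary for every system having a certain staircase transformation as a factor. Section~\ref{s:mix} contains the mixing example of topological rank two, and Section~\ref{s:op} some remaining questions. The principal statements are Theorems~\ref{t:model}, \ref{t:lower} and~\ref{t:mix} and Corollary~\ref{c:sharp}.

\section{Preliminaries}\label{s:pre}

By an \emph{ergodic system} we mean an invertible ergodic measure-preserving transformation of a non-atomic standard probability space. Finite partitions are identified with measurable maps taking finitely many values. Distances between probability vectors are $\ell^1$-distances. We put $\eps_n=2^{-n}$.

\subsection{Rank of measure-preserving systems}

A \emph{tower} $(F,L)$ in $(X,T,\mu)$ consists of disjoint \emph{levels} $F,TF,\dots,T^{L-1}F$ of positive measure. We write $\mu_F$ for the normalized restriction of $\mu$ to $F$.

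\begin{dfn}
An ergodic system has \emph{rank at most $r$} if the following holds for every finite partition $P$ and every $\delta>0$. There are at most $r$ disjoint towers and a map $P'$, constant on each level and on the complement of the towers, such that $\mu(P\ne P')<\delta$.
\end{dfn}

Given $P$, let $D_L(x)$ be the distance between $P_*\mu$ and the empirical distribution of $P(x),\dots,P(T^{L-1}x)$.

\begin{lem}\label{l:av}
For every $\delta>0$ there is $H$ such that any disjoint towers $(F_u,L_u)$ with all $L_u\ge H$ satisfy $\sum_uL_u\int_{F_u}D_{L_u}\,d\mu<\delta$.
\end{lem}

\begin{proof}
By the ergodic theorem there is $N$ with $\int D_N\,d\mu<\delta/2$. For $L\ge N$ we have $D_L(x)\le \frac1L\sum_{j<L}D_N(T^jx)+2N/L$. Hence the sum is at most $\int D_N\,d\mu+2N/H$.
\end{proof}

\begin{lem}\label{l:tow}
Let $(X,T,\mu)$ have rank at most $r$, let $P$ be a finite partition, $0<\delta<1$ and $H\in\N$. There are at most $r$ disjoint towers $(F_u,L_u)$ with $L_u\ge H$, and points $y_u\in F_u$ with $D_{L_u}(y_u)\le\delta$, such that the set
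\[
G=\bigcup_u\{T^jy:\ y\in F_u,\ 0\le j<L_u,\ P(T^jy)=P(T^jy_u)\}
\]
has measure at least $1-\delta$.
\end{lem}

\begin{proof}
Put $\beta=(\delta/5)^2$ and enlarge $H$ so that Lemma~\ref{l:av} holds with $\beta$ in place of $\delta$. Let $\beta'=\beta/(2rH+2)$. Apply the definition of rank, with error $\beta'$, to a refinement of $P$ whose atoms have measure less than $\beta'$. Then every level, and the complement of the towers, has measure less than $2\beta'$. Discard the towers of height less than $H$. The others cover all but $\beta$ of the space. Their levels are labelled by values of $P$, and the label is wrong on a set of measure less than $\beta$.

For $y\in F_u$ let $e(y)$ be the sum of $D_{L_u}(y)$ and the proportion of $j<L_u$ for which the label is wrong at $T^jy$. Then $\sum_uL_u\int_{F_u}e\,d\mu\le2\beta$. Discard the towers for which the mean of $e$ over the base exceeds $\sqrt\beta$. Their total measure is at most $2\sqrt\beta$. In each remaining base choose $y_u$ with $e(y_u)\le\sqrt\beta$. The complement of $G$ has measure at most $\beta+2\sqrt\beta+\beta+\sqrt\beta\le\delta$.
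\end{proof}

\begin{dfn}
A sequence of towers $(F_k,L_k)$ is \emph{heavy} if $L_k\to\infty$, $\inf_kL_k\mu(F_k)>0$, and the following holds for every finite partition $P$. The levels of the $k$-th tower can be labelled by values of $P$ so that the set of points with a wrong label has measure tending to $0$.
\end{dfn}

\begin{rem}\label{r:heavy}
A system of rank $r$ has a heavy sequence with $\liminf L_k\mu(F_k)\ge1/r$. To get one, apply Lemma~\ref{l:tow} to a refining and generating sequence of partitions, with $\delta\to0$ and $H\to\infty$, and keep a tower of largest measure each time.
\end{rem}

\subsection{Bratteli diagrams}

We describe an ordered Bratteli diagram $B$ by finite vertex sets $V_n$, $n\ge1$, heights $h_1:V_1\to\N$, and substitutions $\theta_n:V_{n+1}\to V_n^+$. The word $\theta_n(v)$ lists in order the sources of the edges entering $v$. For a word $w=w_1\cdots w_k$ over $V_n$ put $|w|=\sum_ih_n(w_i)$, and let $h_{n+1}(v)=|\theta_n(v)|$.

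The finite paths from the root to level $n$ are identified with the \emph{cells}
\[
\Lambda_n=\{(v,j):v\in V_n,\ 0\le j<h_n(v)\}.
\]
The \emph{column} of $v$ is the sequence $(v,0),\dots,(v,h_n(v)-1)$. Concatenating the columns of the letters of $\theta_n(v)$ gives a sequence of $h_{n+1}(v)$ cells. Its term with index $j$ is denoted by $\pi_n(v,j)$. The path space is $X_B=\varprojlim(\Lambda_n,\pi_n)$. The paths passing through $v\in V_n$ form a tower $X_n(v)$ for the Vershik map $\varphi_B$: if $x_n=(v,j)$ with $j<h_n(v)-1$, then $(\varphi_Bx)_n=(v,j+1)$.

By \cite{HPS}, the Cantor minimal systems are, up to conjugacy, the Vershik maps of simple properly ordered diagrams with infinite path space. For these $\min_vh_n(v)\to\infty$. The \emph{topological rank} is the least $d$ for which such a representation exists with all $|V_n|\le d$. Our diagrams will be of this type because $|V_n|\ge2$ and there are $a_n\in V_n$ such that
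\begin{equation}\label{e:proper}
\text{every }\theta_n(v)\text{ contains all letters of }V_n\text{, and begins and ends with }a_n.
\end{equation}

\begin{thm}[\cite{DM}]\label{t:DM}
A Cantor minimal system of finite topological rank is either an odometer or expansive, that is, conjugate to a subshift.
\end{thm}

The next lemma is a form of the decomposition of the vertex set found in \cite{BKMS}.

\begin{lem}\label{l:W}
Let $B$ represent a Cantor minimal system, with all $|V_n|\le d$, and let $\mu_1,\dots,\mu_m$ be distinct ergodic measures. Along a subsequence of levels, $V_n$ can be identified with a fixed set $V$ having disjoint non-empty subsets $W_1,\dots,W_m$ such that:
\begin{enumerate}
\item $\mu_i(X_n(v))\to0$ for $v\notin W_i$;
\item for $v\in W_i$ the towers $X_n(v)$ form a heavy sequence for $\mu_i$.
\end{enumerate}
Consequently $\rk(\mu_i)\le|W_i|$, and $\sum_i\rk(\mu_i)\le d$.
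\end{lem}

\begin{proof}
Pass to a subsequence along which $|V_n|$ is constant and all the numbers $\mu_i(X_n(v))$ converge. Let $W_i$ consist of the vertices with a positive limit. The cells generate the Borel sets, so (1), (2) and $\rk(\mu_i)\le|W_i|$ follow.

A clopen set $C$ is a union of cells of level $n$ for all large $n$. By Lemma~\ref{l:av}, for $v\in W_i$ the proportion of cells of $v$ lying in $C$ tends to $\mu_i(C)$. So if $v\in W_i\cap W_j$, then $\mu_i=\mu_j$.
\end{proof}

\section{Models of finite topological rank}\label{s:mod}

In the following construction each prescribed system gets its own subdiagram. Two further vertices, which have negligible mass for all the measures, fill the gaps between the towers and make the diagram simple.

\begin{thm}\label{t:model}
Let $(Y_i,S_i,\nu_i)$, $1\le i\le m$, be ergodic systems of finite ranks $r_i$. There is a minimal subshift $(X,T)$ of topological rank at most $r_1+\dots+r_m+2$ which has exactly $m$ ergodic measures $\mu_1,\dots,\mu_m$, and such that $(X,T,\mu_i)$ is isomorphic to $(Y_i,S_i,\nu_i)$ for every $i$.

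Moreover, $1$ is its only continuous eigenvalue. Given $g:\N\to\N$ with $\log g(k)/k\to0$, the subshift can be chosen to have at least $g(k)$ words of length $k$ for all large $k$.
\end{thm}

\begin{proof}
Let $(Y,S)$ be the disjoint union of the given systems. Invariant null sets are removed without comment. Fix a refining sequence of finite partitions $P_n$ which generates the $\sigma$-algebra of $Y$. A \emph{marking} of level $n$ is a measurable map $\kappa:Y\to\Lambda_n$ whose values along each orbit form a concatenation of columns.

We construct a diagram $B$ satisfying \eqref{e:proper}, together with markings $\kappa_n$. Each $V_n$ contains vertices $a_n,b_n$ of heights $\ell_n$ and $\ell_n+1$, and
\[
V_{n+1}=\{a_{n+1},b_{n+1}\}\sqcup W^1_{n+1}\sqcup\dots\sqcup W^m_{n+1},\qquad 1\le|W^i_{n+1}|\le r_i .
\]
We require two properties.
\begin{itemize}
\item[(A)] For each $i$ there is a subset of $Y_i$ of measure at least $1-\eps_n$ on which $\pi_n\circ\kappa_{n+1}=\kappa_n$, the value of $P_n$ is determined by $\kappa_{n+1}$, and the vertex of $\kappa_{n+1}$ belongs to $W^i_{n+1}$.
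\item[(B)] For each $v\in V_{n+1}$ there is $i$ such that $\pi_n$ sends the uniform distribution on the cells of $v$ to within $\eps_n$ of $(\kappa_n)_*\nu_i$.
\end{itemize}
As soon as $\ell_n$ is known, we also fix an integer $K_n>K_{n-1}$, where $K_0=0$, such that
\begin{equation}\label{e:K}
2^{\lfloor k/(2\ell_n+1)\rfloor}\ge g(k)\qquad\text{for all }k\ge K_n.
\end{equation}
Start with $V_1=\{a_1,b_1\}$, $\ell_1=1$ and $\kappa_1\equiv(a_1,0)$. Assume that level $n$ is constructed. Let $\alpha$ be a word which begins with $a_n$ and contains every letter of $V_n$.

\smallskip
\noindent\textbf{Step 1: the two short words.}
Let $z\in V_n^+$ list the columns met along an orbit segment of a $\nu_1$-typical point. Put
\[
\theta_n(a_{n+1})=\alpha\,z\,a_na_n,\qquad \theta_n(b_{n+1})=\alpha\,z\,b_na_n .
\]
The two heights differ by one. By the ergodic theorem, (B) holds for both vertices, with $i=1$, once the segment is long enough. This fixes $\ell=\ell_{n+1}$ and $K_{n+1}$. Let $\gamma\in V_n^+$ be a word which contains every product of $K_{n+1}$ factors taken from $\{a_nb_n,\,b_na_n\}$.

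\smallskip
\noindent\textbf{Step 2: the long words.}
Set $\delta=\eps_n/5$, $M=\ell^2+|\alpha\gamma a_n|$ and $h^*=\max_vh_n(v)$. Take an integer $H\ge2(M+h^*)/\delta$. Apply Lemma~\ref{l:tow} in $Y_i$ to the partition $(\kappa_n,P_n)$, and let $W^i_{n+1}$ be the index set of the resulting towers $(F_u,L_u)$.

Consider the times $j$ at which $\kappa_n(S^jy_u)$ is the first cell of a column. Let $s_u$ be the first such time with $j\ge M$, and $s'_u$ the last one with $j\le L_u-M$. Let $z_u\in V_n^+$ list the columns met by $y_u$ during $[s_u,s_u')$, and put
\[
\theta_n(u)=\alpha\,\gamma\,z_u\,a_n .
\]
Thus \eqref{e:proper} holds. The interval $[s_u,s'_u)$ has length at least $(1-\delta)L_u$, and $h_{n+1}(u)\le L_u$. Hence the distribution of the cells in $z_u$ is within $2\delta$ of that in $\theta_n(u)$. It is also within $2\delta$ of the empirical distribution of $\kappa_n(S^jy_u)$, $0\le j<L_u$. The last distribution is within $\delta$ of $(\kappa_n)_*\nu_i$, which gives (B).

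\smallskip
\noindent\textbf{Step 3: the new marking.}
Define
\[
\kappa_{n+1}=(u,j)\quad\text{on}\quad S^{\,s_u-|\alpha\gamma|+j}F_u,\qquad 0\le j<h_{n+1}(u).
\]
These sets are levels of $(F_u,L_u)$, and none is among its lowest $\ell^2$ levels. By ergodicity almost every orbit meets them infinitely often in both directions. So the unmarked times of an orbit form finite gaps, each of length at least $\ell^2$.

Write the length of a gap as $p\ell+q$ with $0\le q<\ell$. Then $p\ge\ell>q$. Fill the gap with $p-q$ columns of $a_{n+1}$ followed by $q$ columns of $b_{n+1}$. This defines a marking $\kappa_{n+1}$.

Let $G\subset Y_i$ be the set given by Lemma~\ref{l:tow}. Consider a point of $G$ lying in $S^jF_u$ with $s_u\le j<s'_u$. At this point both $\pi_n\circ\kappa_{n+1}$ and $\kappa_n$ are equal to $\kappa_n(S^jy_u)$, and $P_n$ is equal to $P_n(S^jy_u)$. The pair $(u,j)$ is determined by $\kappa_{n+1}$. Such points have measure at least $1-2\delta$, which proves (A) and completes the induction.

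\smallskip
\noindent\textbf{Step 4: the isomorphisms.}
By (A) and the Borel--Cantelli lemma, for almost every $y$ there is a unique path $\Phi(y)\in X_B$ with $\Phi(y)_n=\kappa_n(y)$ for all large $n$. Moreover,
\begin{equation}\label{e:Phi}
\nu_i\{y:\Phi(y)_n\ne\kappa_n(y)\}\le2\eps_n .
\end{equation}
All heights of level $n$ are at least $2^{n-1}$. Hence, almost surely, $\kappa_n(y)$ is the last cell of a column for only finitely many $n$. It follows that $\Phi\circ S=\varphi_B\circ\Phi$ almost everywhere.

Put $\mu_i=\Phi_*\nu_i$. By (A) and \eqref{e:Phi}, the partition $P_n$ agrees with a function of $\Phi$ outside a set of $\nu_i$-measure $2\eps_n$. The $P_n$ are refining and generating, so $\Phi$ generates the $\sigma$-algebra of $Y_i$ modulo null sets. Therefore it is an isomorphism onto $(X_B,\varphi_B,\mu_i)$. The $\mu_i$ are ergodic. They are distinct, since the $\mu_i$-measure of the union of the towers of $W^i_n$ tends to $1$.

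\smallskip
\noindent\textbf{Step 5: there are no other ergodic measures.}
Let $\mu$ be an invariant probability measure. The law of $x_{n+1}$ under $\mu$ is a mixture of uniform distributions on columns. By (B) and \eqref{e:Phi}, the law of $x_n$ under $\mu$ is within $5\eps_n$ of its law under some convex combination of $\mu_1,\dots,\mu_m$. The same bound holds for $x_k$ with $k\le n$. Taking a limit point of the coefficient vectors, we find that $\mu$ is a convex combination of the $\mu_i$.

\smallskip
\noindent\textbf{Step 6: topological properties.}
By \eqref{e:proper}, the union of the bases of the towers of level $n$ shrinks to the minimal path. The base of $X_n(v)$ returns to this union after $h_n(v)$ steps. So a continuous eigenvalue $\lambda$ satisfies $\lambda^{\ell_n}\to1$ and $\lambda^{\ell_n+1}\to1$, whence $\lambda=1$. In particular $\varphi_B$ is not an odometer. By Theorem~\ref{t:DM} it is conjugate to its coding by the cells of some level, and this coding is our subshift.

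It has at least as many words of each length as the coding by $\Lambda_1$. Expand $a_n$ and $b_n$ into words over $\Lambda_1$. If the two expansions commuted, they would be powers of one symbol, since their lengths are coprime. But the expansion of $b_n$ contains both $(b_1,0)$ and $(b_1,1)$. Hence $a_nb_n$ and $b_na_n$ have different expansions of the same length $2\ell_n+1$. For $K_n\le k\le K_{n+1}$, the word $\gamma$ of Step 1 thus provides at least $2^{\lfloor k/(2\ell_n+1)\rfloor}$ words of length $k$. Now use \eqref{e:K}.
\end{proof}

Together with Lemma~\ref{l:W}, this solves the realization problem.

\begin{cor}\label{c:JK}
A family of ergodic systems is the family of all ergodic measures of a Cantor minimal system of finite topological rank if and only if it is finite, non-empty, and its members have finite rank. In particular, an ergodic system has finite rank if and only if it has a strictly ergodic Cantor model of finite topological rank.
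\end{cor}

\begin{rem}
By (A), $\mu_i$-almost every path eventually stays in the sets $W^i_n$. Thus $\mu_i$ is an extension from the corresponding vertex subdiagram, which is an odometer if $r_i=1$. So extensions from odometers, in simple diagrams with three vertices per level, already give all rank one systems. The conditions on the edges in \cite{BKOR} select rigid systems from this class.
\end{rem}

\begin{rem}
Ergodic systems with discrete spectrum have rank one \cite{dJ}. Hence every countably infinite subgroup of the circle is the group of measurable eigenvalues of a strictly ergodic subshift of topological rank at most three. In contrast, the topological rank bounds the number of rationally independent continuous eigenvalues \cite{BDM}.

Subshifts of topological rank two have subquadratic complexity along a subsequence \cite{DDMP}. The last assertion of Theorem~\ref{t:model} shows that no subexponential bound of this kind holds in rank three.
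\end{rem}

\section{Optimality of the bound}\label{s:opt}

\subsection{A staircase transformation}

Let $q_n=2^n$. Start with a tower $\cT_1$ of height $H_1=8$. To obtain $\cT_{n+1}$, cut $\cT_n$ into $q_n$ equal \emph{strips}, put $i$ spacers on top of strip $i$ for $0\le i<q_n$, and stack the strips in order. The heights satisfy $H_{n+1}=q_nH_n+q_n(q_n-1)/2$, so $q_n^2\le H_n$ and $q_n^2/H_n\to0$. The total measure is finite, and we normalize it. We call the resulting rank one system $(Y,S,\nu)$ \emph{the staircase}. Adams \cite{Ada} proved that staircase constructions with $q_n\to\infty$ and $q_n^2/H_n\to0$ are mixing.

Strip $i$ starts at level $s_i$ of $\cT_{n+1}$, where
\begin{equation}\label{e:s}
s_{i+j}-s_i=jH_n+ij+\tfrac12j(j-1),\qquad 0\le i<i+j<q_n .
\end{equation}
Here $0\le ij+\frac12j(j-1)<H_n$. So the difference determines $j$, and then $i$. That is,
\begin{equation}\label{e:sidon}
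\text{a non-zero integer has at most one representation as }s_{i'}-s_i .
\end{equation}

In the rest of this subsection $(X,T,\mu)$ is an ergodic system with the staircase as a factor, and we regard the $\cT_n$ as towers in $X$. Let $\sigma_n(x)\in\{0,\dots,H_n-1\}$ be the level of $\cT_n$ containing $x$; it is undefined outside $\cT_n$. An \emph{$n$-block} of $x$ is an interval $[t,t+H_n)$ with $\sigma_n(T^tx)=0$. Given $L$, put
\[
A_n(x,x')=\{0\le t<L:\ \sigma_n(T^tx)\text{ and }\sigma_n(T^tx')\text{ are defined and equal}\}.
\]
This is the part of $[0,L)$ covered by the common $n$-blocks of $x$ and $x'$.

\begin{lem}\label{l:coin}
For $k<n$ we have $|A_k(x,x')\setminus A_n(x,x')|\le 2L\sum_{j\ge k}q_j^{-1}+6H_{n-1}$.
\end{lem}

\begin{proof}
A time in $A_j\setminus A_{j+1}$ lies in a common $j$-block. This block is contained in a $(j+1)$-block $I$ of $x$ and in a $(j+1)$-block $I'\ne I$ of $x'$. By \eqref{e:sidon}, each pair $I\neq I'$ contains at most one common $j$-block. At most $2L/H_{j+1}+3$ pairs have a common point in $[0,L)$. Hence $|A_j\setminus A_{j+1}|\le 2L/q_j+3H_j$. Sum over $k\le j<n$.
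\end{proof}

The next lemma says that a heavy tower must be aligned with one of the towers $\cT_n$. We omit the index of the sequence.

\begin{lem}\label{l:loc}
Let $(F,L)$ run through a heavy sequence, and let $0<\eta<1/20$. For every sufficiently late tower there are $n$, a level $E$ of $\cT_n$ and $t_0<L$ such that
\[
H_n\ge(1-4\eta)L\qquad\text{and}\qquad\mu_F(T^{-t_0}E)\ge1-2\eta .
\]
In particular $n\to\infty$ along the sequence.
\end{lem}

\begin{proof}
Let $L\mu(F)\ge c>0$. Choose $k$ such that $\mu(X\setminus\cT_k)<c\eta^2/2$ and $2\sum_{j\ge k}q_j^{-1}<\eta$. Regard $\sigma_k$ as a partition, with an extra value outside $\cT_k$. For a late tower, label the levels by values of this partition so that the label is wrong on a set of measure less than $c\eta^2/2$.

For $x\in F$ let $e(x)$ be the proportion of $t<L$ for which $\sigma_k(T^tx)$ is undefined or differs from the label. Then $\int e\,d\mu_F\le\eta^2$, so the set $G=\{e\le\eta\}$ has $\mu_F(G)\ge1-\eta$. Fix $x_0\in G$, and define $n$ by
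\[
6H_{n-1}\le\eta L<6H_n.
\]
For late towers $n>k$. If $x\in G$, then $|A_k(x,x_0)|\ge(1-2\eta)L$, and Lemma~\ref{l:coin} gives
\begin{equation}\label{e:An}
|A_n(x,x_0)|\ge(1-4\eta)L .
\end{equation}

\noindent\textbf{Claim.} The $\mu_F$-measure of the set of $x$ sharing with $x_0$ two $n$-blocks that meet $[0,L)$ tends to $0$.

\smallskip
Let $K=\lceil6/\eta\rceil+2$. At most $K$ of the $n$-blocks of $x_0$ meet $[0,L)$. Take two of them, starting at $t<t'$. Then $t'-t<KH_n$. Suppose that both are blocks of $x$, so that $T^tx$ lies in the base of $\cT_n$. If $T^tx$ is not in one of the last $K$ strips, then the two blocks lie in the same $(n+1)$-block of $x$. In that case $t'-t$ determines the strip of $T^tx$, by \eqref{e:sidon}.

The base of a strip has measure at most $1/(q_nH_n)$. Hence the set in the claim has $\mu$-measure at most $K^2(K+1)/(q_nH_n)$. Since $\mu(F)\ge c/L\ge c\eta/(6H_n)$, the claim follows.

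\smallskip
Thus, for $x$ in a subset of $G$ of $\mu_F$-measure at least $1-2\eta$, the set $A_n(x,x_0)$ is the intersection of $[0,L)$ with a single $n$-block. By \eqref{e:An}, we get $H_n\ge(1-4\eta)L$, and this interval contains $t_0=\lfloor L/2\rfloor$. Take for $E$ the level of $\cT_n$ containing $T^{t_0}x_0$.
\end{proof}

\begin{lem}\label{l:ret}
Let $(F,L)$ run through a heavy sequence, and let $R$ be the first return time to $F$. For any integers $\ell$ tending to infinity along the sequence,
\[
\max_{b\in\Z}\ \mu_F\{x:R(x)\equiv b \bmod\ell\}\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $L\mu(F)\ge c>0$. Fix $0<\eta<1/20$ and take $n,E,t_0$ from Lemma~\ref{l:loc}. Then $\mu(F)\ge c/(2H_n)$. By Kac's formula $\int R\,d\mu_F\le2H_n/c$. So, with $J=\lceil2/(c\eta)\rceil$, we have $\mu_F(R>JH_n)\le\eta$. The first return map preserves $\mu_F$. Therefore, outside a set of $\mu_F$-measure $5\eta$,
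\[
T^{t_0}x\in E,\qquad T^{t_0+R(x)}x\in E,\qquad R(x)\le JH_n .
\]
For such $x$, let $i$ be the strip containing $T^{t_0}x$. Unless it is one of the last $J$ strips, $R(x)=s_{i+j}-s_i$ for some $1\le j\le J$.

For fixed $j$, the congruence $s_{i+j}-s_i\equiv b\bmod\ell$ determines $i$ modulo $\ell/\gcd(j,\ell)$, by \eqref{e:s}. So it has at most $Jq_n/\ell+1$ solutions. Hence, if $R(x)\equiv b\bmod \ell$, then $T^{t_0}x$ lies in a subset of $E$ of measure at most
\[
\frac{J+J(Jq_n/\ell+1)}{q_nH_n}=o(\mu(F)).
\]
The upper limit in question is therefore at most $5\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Two extra vertices are necessary}

\begin{thm}\label{t:lower}
Let a Cantor minimal system have finite topological rank $d$. Let $\mu_1,\dots,\mu_m$, $m\ge1$, be distinct ergodic measures, each having the staircase as a factor. Then
\[
d\ge\rk(\mu_1)+\dots+\rk(\mu_m)+2 .
\]
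\end{thm}

\begin{proof}
Take $V$ and $W_1,\dots,W_m$ from Lemma~\ref{l:W}, and put $W=\bigcup_iW_i$. It suffices to prove that $|V\setminus W|\ge2$. Suppose not.

Passing to a further subsequence of levels, we may assume that a fixed $u\in W$ has the least height among the vertices of $W$. Let $u\in W_i$ and $\mu=\mu_i$, and write $(F,L)$ for the tower of $u$. These towers form a heavy sequence, say with $L\mu(F)\ge c>0$. Let $\ell$ be the height of the vertex in $V\setminus W$ if there is one, and $\ell=L$ otherwise. In both cases $\ell\to\infty$.

The union $U$ of the bases of the towers of $W$ has $\mu(U)\le d/L$. By Kac's formula, the $\mu_F$-mean of the number of visits to $U$ at times $0,\dots,R-1$ is $\mu(U)/\mu(F)\le d/c$. So, with probability at least $1/2$, there are at most $N=\lceil 2d/c\rceil$ such visits.

The return time $R$ is the sum of the heights of the towers traversed. On the above event it is thus congruent modulo $\ell$ to a sum of at most $N$ heights of vertices of $W$. There are at most $(N+1)^d$ such sums. Hence some residue class has probability at least $\frac12(N+1)^{-d}$, contrary to Lemma~\ref{l:ret}.
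\end{proof}

\begin{prop}\label{p:r}
For $r\ge1$, the product $Z_r$ of the staircase with the rotation $j\mapsto j+1$ on $\Z/r\Z$ is ergodic and has rank $r$.
\end{prop}

\begin{proof}
The product is ergodic since the staircase is mixing. The tower $\cT_n$ lifts to $r$ disjoint towers, one for each residue over its base. This shows that the rank $r'$ is at most $r$.

By Remark~\ref{r:heavy}, there is a heavy sequence with $\liminf L\mu(F)\ge1/r'$. The distribution of the second coordinate on each level is a translate of its distribution on $F$. So heaviness implies that the second coordinate is constant on a subset of $F$ of $\mu_F$-measure tending to $1$.

Combine this with Lemma~\ref{l:loc}. For late towers, a part of $T^{t_0}F$ of measure at least $(1-3\eta)\mu(F)$ lies in one level of $\cT_n$ and has a fixed second coordinate. Thus $(1-3\eta)\mu(F)\le1/(rH_n)$, and
\[
L\mu(F)\le\frac1{(1-3\eta)(1-4\eta)\,r}.
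\]
Letting $\eta\to0$ gives $r'\ge r$.
\end{proof}

Theorems~\ref{t:model} and~\ref{t:lower} and Proposition~\ref{p:r} now give the following.

\begin{cor}\label{c:sharp}
For all $r_1,\dots,r_m\ge1$, the least topological rank of a Cantor minimal system whose ergodic measures give $Z_{r_1},\dots,Z_{r_m}$ is exactly $r_1+\dots+r_m+2$. In particular, the staircase has a strictly ergodic model of topological rank three, and no minimal Cantor model of smaller topological rank.
\end{cor}

\section{A mixing system of topological rank two}\label{s:mix}

Corollary~\ref{c:sharp} already provides a mixing system of topological rank three. Systems of topological rank one are odometers, so only rank two remains. Here the spacers must be multiples of the height of a single light tower. We show that Ornstein's random choice of spacers \cite{Orn} survives this restriction.

\begin{thm}\label{t:mix}
There is a strictly ergodic subshift of topological rank two which is strongly mixing with respect to its invariant measure.
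\end{thm}

\begin{proof}
Let $V_n=\{u_n,a_n\}$. We write $h_n$ and $\ell_n$ for the heights of $u_n$ and $a_n$. Together with these we choose integers $t_n\ge1$ such that
\begin{equation}\label{e:par}
\gcd(h_n,\ell_n)=1,\qquad (t_n+2)\ell_n\le\eps_nh_n .
\end{equation}
Start with $h_1=6$ and $\ell_1=t_1=1$. Given the data of level $n$, put
\[
p_n=h_n+(t_n+1)\ell_n,\qquad \ell_{n+1}=p_n+\ell_n,\qquad t_{n+1}=2^np_n .
\]
Then $\gcd(\ell_{n+1},p_n)=1$. For a large prime $N=N_n$, the height $h_{n+1}=Np_n$ satisfies \eqref{e:par} at level $n+1$.

We also want $\xi_1,\dots,\xi_N\in\{1,\dots,t_n\}$ such that
\begin{equation}\label{e:rand}
\Big|\#\{i\le N-k:(\xi_i,\xi_{i+k})=(\alpha,\beta)\}-\frac{N-k}{t_n^2}\Big|\le\frac{\eps_nN}{t_n^2}
\end{equation}
for all $1\le k<N$ and $\alpha,\beta\in\{1,\dots,t_n\}$. Choose the $\xi_i$ independently and uniformly. Changing one of them changes each count by at most $2$. By the bounded differences inequality, \eqref{e:rand} fails for some $k,\alpha,\beta$ with probability at most $2Nt_n^2\exp(-\eps_n^2N/(2t_n^4))$. This is less than $1$ for large $N$. Fix such $N$ and $\xi_i$, and define
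\[
\theta_n(a_{n+1})=a_n\,u_n\,a_n^{t_n+1},\qquad
\theta_n(u_{n+1})=\prod_{i=1}^{N}a_n^{\xi_i}\,u_n\,a_n^{t_n+1-\xi_i}.
\]
These words have the prescribed heights and satisfy \eqref{e:proper}, so $T=\varphi_B$ is minimal.

In both words, the cells of $a_n$ form a proportion at most $\eps_n$. Thus every invariant measure gives mass at most $\eps_n$ to $X_n(a_n)$. Its distribution on $\Lambda_n$ is then within $2\eps_n$ of the uniform distribution on the cells of $u_n$. Therefore the invariant measure $\mu$ is unique.

Let $f$ be a real function which is constant on the cells of some level, with $|f|\le1$ and $\int f\,d\mu=0$. For large $n$, let $f_n(j)$ be its value on $(u_n,j)$, and put $f_n(j)=0$ for $j\notin[0,h_n)$. Define
\[
\rho_n(s)=\frac1{h_n}\sum_{j\in\Z}f_n(j)f_n(j+s),\qquad
\bar\rho_n(s)=\mathbb E\,\rho_n\big(s+\ell_n(\zeta-\zeta')\big),
\]
where $\zeta,\zeta'$ are independent and uniform in $\{1,\dots,t_n\}$. Both functions are bounded by $1$ and vanish for $|s|\ge p_n$. The function $\bar\rho_n$ is the autocorrelation of $\mathbb Ef_n(\cdot+\ell_n\zeta)$, divided by $h_n$. Hence $|\bar\rho_n(s)|\le\bar\rho_n(0)$ by the Cauchy--Schwarz inequality. All implied constants below are absolute.

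\smallskip
\noindent\textbf{Claim 1.} Uniformly in $s\in\Z$,
\begin{equation}\label{e:rec}
\rho_{n+1}(s)=\rho_n(s)+\sum_{0<|k|<N_n}\Big(1-\frac{|k|}{N_n}\Big)\bar\rho_n(s-kp_n)+O(\eps_n).
\end{equation}

The $i$-th copy of $u_n$ in $u_{n+1}$ starts at $(i-1)p_n+\xi_i\ell_n$. Replacing $f_{n+1}$ by $0$ outside these copies changes $\rho_{n+1}$ by at most $2\eps_n$. Hence
\[
\rho_{n+1}(s)=\frac{h_n}{p_n}\cdot\frac1{N_n}\sum_{i,i'}\rho_n\big(s-(i'-i)p_n-\ell_n(\xi_{i'}-\xi_i)\big)+O(\eps_n).
\]
Only the values $k=i'-i$ with $|s-kp_n|<p_n$ contribute, and there are at most two of them. We have $h_n/p_n=1+O(\eps_n)$. The terms with $k=0$ give $\rho_n(s)$. Applying \eqref{e:rand} to the other terms proves the claim.

\smallskip
\noindent\textbf{Claim 2.} $\bar\rho_{n+1}(0)=O(\eps_n)$.

\smallskip
We have $\bar\rho_{n+1}(0)=\mathbb E\,\rho_{n+1}(s)$, where $s=\ell_{n+1}(\zeta-\zeta')$ and $\zeta,\zeta'$ are now uniform in $\{1,\dots,t_{n+1}\}$. Except with probability $1/t_{n+1}\le\eps_n$, we have $|s|>p_n$, so that $\rho_n(s)=\bar\rho_n(s)=0$. Also $|s|+p_n\le t_{n+1}\ell_{n+1}\le\eps_{n+1}N_np_n$. So every $k$ with $\bar\rho_n(s-kp_n)\neq0$ satisfies $|k|\le\eps_nN_n$. By \eqref{e:rec},
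\[
\bar\rho_{n+1}(0)=\mathbb E\,\Psi(s)+O(\eps_n),\qquad\text{where}\quad
\Psi(s)=\sum_{k\in\Z}\bar\rho_n(s-kp_n).
\]
The function $\Psi$ has period $p_n$. The variable $s$ is uniform modulo $p_n$, because $p_n$ divides $t_{n+1}$ and is coprime to $\ell_{n+1}$. Therefore
\[
\mathbb E\,\Psi(s)=\frac1{p_n}\sum_{j\in\Z}\bar\rho_n(j)=\frac1{p_nh_n}\Big(\sum_jf_n(j)\Big)^2 .
\]
Since $\int f\,d\mu=0$ and $\mu(X_n(u_n))\ge1-\eps_n$, we have $\sum_jf_n(j)=O(\eps_nh_n)$. This proves the claim.

\smallskip
The sum in \eqref{e:rec} has at most two non-zero terms. So the two claims give
\[
\sup_s|\rho_{n+1}(s)-\rho_n(s)|=O(\eps_n),
\]
and $\rho_n$ converges uniformly on $\Z$. Its pointwise limit is $\int f\cdot f\circ T^s\,d\mu$, since $\mu(X_n(u_n))\to1$ and $h_n\to\infty$. Each $\rho_n$ has finite support, so this limit tends to $0$ as $|s|\to\infty$.

Multiples of the functions $f$ considered are dense among the real mean zero functions in $L^2(\mu)$. Hence $T$ is mixing. It is therefore not an odometer, so it has topological rank two and is a subshift by Theorem~\ref{t:DM}.
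\end{proof}

\begin{rem}
The measure in Theorem~\ref{t:mix} is the extension from the odometer through the vertices $u_n$, and it has rank one. By \cite{Kal,Kin}, it is mixing of all orders and has minimal self-joinings.
\end{rem}

\section{Open problems}\label{s:op}

\begin{enumerate}
\item For an ergodic system of rank $r$, the least topological rank of a minimal Cantor model is $r$, $r+1$ or $r+2$. Is there an intrinsic description of the three classes?

\item Ergodic systems of finite entropy with infinitely many rational eigenvalues have Toeplitz models \cite{DL}. What is the least topological rank of such a model for a system of rank $r$?

\item Theorem~\ref{t:model} allows arbitrarily fast subexponential growth of the word complexity. How slowly can the complexity grow among the minimal models of a given system of finite rank?
\end{enumerate}

\end{document}
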